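\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}

\newcommand{\kk}{\Bbbk}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Ss}{\mathcal S}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ydk}{{}^K_K\mathcal{YD}}
\newcommand{\com}[2]{#1_{(#2)}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title{On Hopf algebras of prime index}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 16T05}
\begin{abstract}
We classify the finite dimensional non-semisimple Hopf algebras, in
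characteristic $0$, which contain a semisimple Hopf subalgebra of prime
index $p$. Nothing is assumed about the coradical. We prove that it is the
given subalgebra, and that the associated Nichols algebra is
$\kk[x]/(x^p)$. In particular, a Hopf algebra whose group-likes span a
subalgebra of prime index is semisimple or pointed; this fails for every
composite index. We also determine the non-semisimple Yetter--Drinfeld Hopf
algebras of prime dimension over any semisimple Hopf algebra, and we reduce
the classification in odd dimension $pqr$ to a single case.
\end{abstract}
\maketitle

\section{Introduction, notation, preliminaries}

\subsection{Introduction}
The Lifting Procedure of Andruskiewitsch and Schneider \cite{as2} applies
to a Hopf algebra $H$ whose coradical is known in advance to be a Hopf
subalgebra. It reduces the classification to that of certain braided Hopf
algebras, in the first place Nichols algebras. For pointed $H$, Gra\~na
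organized the problem by the index $\dim H/|G(H)|$. He treated the indices
$p$ and $p^2$ in \cite{gfr}, and found the Nichols algebras of dimension
$p^3$ or $<32$ in \cite{g}. Much more is known today in the pointed case; see
for instance \cite{ahv,fk}.

The hypothesis on the coradical is the main obstacle when one wants
\emph{all} the Hopf algebras of a given dimension. Radford's formula for the
antipode often provides group-likes, but it does not say that they span the
coradical. This obstacle has been overcome one family of dimensions at a
time: $p^2$ and $2p$ by Ng \cite{ng1,ng2}, and very recently $pq$ by Zhen,
Liu and Yu \cite{zly}. The group algebra that occurs in these dimensions has
prime order and prime index. We show that only the index matters. The
subalgebra may have any dimension, and it need not be a group algebra.

\begin{thm}\label{th:main}
Let $H$ be a finite dimensional Hopf algebra over an algebraically closed
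field of characteristic $0$. Let $K$ be a semisimple Hopf subalgebra with
$\dim H=p\dim K$, $p$ a prime number. Then either
\begin{itemize}
\item $H$ is semisimple, or
\item $K$ is the coradical of $H$, and $H=\bigoplus_{i=0}^{p-1}x^iK$ for an
element $x$ with
$$\Delta(x)=x\otimes1+g\otimes x,\qquad
kx=\chi(\com k1)\,x\com k2\quad(k\in K),\qquad x^p=\mu(1-g^p).$$
\end{itemize}
Here $(g,\chi)$ is a Yetter--Drinfeld pair for $K$ (see \ref{df:pair}),
$\chi(g)$ has order $p$, and $\mu\in\{0,1\}$, with $\mu=0$ unless
$g^p\ne1$ and $\chi^p=\ep$.
\end{thm}

The algebras of the second kind are the liftings of quantum lines,
constructed in \cite{cdmm}. Thus the classification of pointed Hopf algebras
of prime index remains valid when ``pointed'' is weakened to ``not
semisimple''. The primes are the only indices $>1$ with this property (see
\ref{co:index}). The theorem has as special cases the known results in odd
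dimension $p^2$ and $pq$ (see \ref{rm:pq}). It also determines the
non-semisimple braided Hopf algebras of prime dimension over any $K$ (see
\ref{co:braided}); order $p$ over a cyclic group was considered in
\cite{as1}.

The proof has two independent parts. In section \ref{se:cosets} we identify
the coradical by counting double cosets. The plan of the count, a congruence
modulo $p$ set against a dimension formula, is taken from \cite{zly}, where
$K$ is the group algebra of a group of prime order. A congruence of the same
kind was found by Hanaki for association schemes \cite{ha}. The integral
elements used in \cite{zly} are not suitable for general $K$ (see
\ref{rm:q8}); they are replaced here by means of Lemma \ref{lm:key}. In
section \ref{se:nichols} we determine the Nichols algebra. Over a group this
follows from the freeness theorem of \cite{gfr}, which uses a vector $x$ with
$c(x\otimes x)=qx\otimes x$. We have no such vector, and we use instead a
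deformation of the product of braids that appears in the quantum Serre
identity of \cite[\S2]{g}.

We do not classify the semisimple alternative. We also fall short of
answering Andruskiewitsch's question whether all Hopf algebras of square-free
dimension are semisimple \cite[Question 6.5]{a}. In odd dimension $pqr$ we
prove semisimplicity except in one configuration, which we leave open (see
\ref{th:pqr}).

\subsection{Notation}
Our general reference is \cite{mon}. The field $\kk$ is algebraically closed
of characteristic $0$. All Hopf algebras, modules and comodules are finite
dimensional. The antipode is $\Ss$, the coradical filtration is
$H_0\subset H_1\subset\cdots$, and $G(H)$ is the group of group-likes. We
write $L_h$ for the left multiplication by $h$.

A \emph{comodule} is a right $H$-comodule. If $W$ is a comodule with
coefficient matrix $(w_{ij})$, we put $C_W=\operatorname{span}\{w_{ij}\}$ and
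$\ch W=\sum_iw_{ii}\in H$. The character $\ch$ is additive on exact
sequences and multiplicative on tensor products, and
$\ep(\ch W)=\dim W$. The characters of the simple comodules are a basis of a
subalgebra $A\subset H$; we denote their $\ZZ$-span by $A_\ZZ$. A subcoalgebra
$C\subset H_0$ is a comodule, and $\ch C=\sum\dim W\,\ch W$, the sum being
over the simple $C$-comodules.

Throughout, $K$ is a semisimple Hopf algebra and $d=\dim K$.

\subsection{Preliminaries}
By the theorems of Larson and Radford \cite{lr}, a Hopf algebra is
semisimple iff it is cosemisimple iff $\Ss^2=\id$. Moreover
$e=d^{-1}\ch K$ is the two-sided integral of $K$ with $\ep(e)=1$.

Let $K\subset H$ be a Hopf subalgebra. A \emph{left} (resp.\ \emph{right})
\emph{Hopf module} is a comodule $M$ with a left (resp.\ right) $K$-action
for which the action map is colinear. By the Nichols--Zoeller theorem
\cite{nz}, Hopf modules are free over $K$, and the dimension of any Hopf
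subalgebra divides $\dim H$.

Let $\Lambda\in H$ be a nonzero left integral and $\lambda\in H^*$ a right
integral with $\lambda(\Lambda)=1$. Radford's trace formula \cite{r2} says
that for every linear map $f:H\to H$
\begin{equation}\label{eq:trace}
\Tr f=\lambda\bigl(\Ss(\com\Lambda2)f(\com\Lambda1)\bigr).
\end{equation}

The category $\ydk$ of left Yetter--Drinfeld modules, with braiding
$c(v\otimes w)=\com v{-1}\cdot w\otimes\com v0$, is semisimple \cite{r1}. It
has the twist $\theta_V(v)=\com v{-1}\cdot\com v0$, whose inverse is
$v\mapsto\Ss(\com v{-1})\cdot\com v0$. The twist is natural, satisfies
$\theta_{V\otimes W}=c_{W,V}c_{V,W}(\theta_V\otimes\theta_W)$, and has finite
order \cite{eg}.

\begin{defn}\label{df:pair}
A \emph{Yetter--Drinfeld pair} for $K$ is a pair $g\in G(K)$,
$\chi\in G(K^*)$ such that the formulas $k\cdot v=\chi(k)v$ and
$\delta(v)=g\otimes v$ make $\kk v$ an object of $\ydk$. That is,
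$\chi(k)g=\chi(\com k2)\com k1g\,\Ss(\com k3)$ for all $k\in K$.
\end{defn}

The next lemma is in \cite[\S2.1]{zly}; we include its short proof.

\begin{lem}\label{lm:div}
For any comodule $W$, the trace of $L_{\ch W}$ on $H$ is an integer multiple
of $\dim H$.
\end{lem}
\begin{proof}
Let $\zeta(h)=\Tr(L_h)/\dim H$. The module $H\otimes H$ is free of rank
$\dim H$, so $\zeta$ is an idempotent of $H^*$. Hence $\zeta(\ch W)$, which
is the trace of $\zeta$ on the $H^*$-module $W$, is an integer.
\end{proof}

\section{On double cosets}\label{se:cosets}
In this section $K$ is a Hopf subalgebra of $H$, and $B=eAe$.

\begin{defn}
A subcoalgebra $C\subset H_0$ is \emph{stable} if $KCK\subset C$. The
\emph{support} of $y=\sum_Wy_W\ch W\in A$, with $W$ running over the simple
comodules, is the subcoalgebra $\bigoplus_{y_W\ne0}C_W$.
\end{defn}

\begin{lem}\label{lm:stable}
\begin{enumerate}
\item If $C$ is stable, then $\ch C\in B$.
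\item The support of an element of $B$ is stable.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Let $K_{\mathrm{tr}}$ be the space $K$ with trivial coaction. The maps
\begin{align*}
K\otimes C&\to K_{\mathrm{tr}}\otimes C,&k\otimes y&\mapsto\com k1\otimes\com k2y,\\
C\otimes K&\to C\otimes K_{\mathrm{tr}},&y\otimes k&\mapsto y\com k2\otimes\com k1
\end{align*}
are isomorphisms of comodules. Hence $e\ch C=\ch C=(\ch C)e$.

(2) Let $y\in B$ and $k\in K$. Then $ky=\ep(k)y=yk$, and therefore
$$k\com y1\otimes\com y2=\com y1\otimes\Ss^{-1}(k)\com y2,\qquad
\com y1k\otimes\com y2=\com y1\otimes\com y2\Ss(k).$$
The support of $y$ is the span of the left tensor factors of $\Delta(y)$, so
it is stable.
\end{proof}

\begin{prop}\label{pr:cosets}
The coradical is the direct sum $H_0=C_0\oplus\cdots\oplus C_s$ of its
minimal nonzero stable subcoalgebras, and $C_0=K$ is one of them. The
elements $b_i=d^{-1}\ch C_i$ are a basis of $B$. If $W$ is a simple
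$C_i$-comodule, then $K\otimes W\otimes K$ is semisimple and contains every
simple $C_i$-comodule.
\end{prop}
\begin{proof}
For $W$ simple, the support of
$e(\ch W)e=d^{-2}\ch(K\otimes W\otimes K)$ is stable and contains $C_W$.
Hence $H_0$ is stable. If $C$ is stable, then $\ch H_0-\ch C\in B$, so the
complement of $C$ in $H_0$ is stable. Intersections of stable subcoalgebras
are stable. This gives the decomposition. A nonzero stable subcoalgebra of
$K$ contains $\Ss(\com y1)\com y2=1$, for an element $y$ of it with
$\ep(y)=1$. So $K$ is minimal.

Let $y\in B$ and let $W$ be a simple $C_i$-comodule. The support of
$y-(y_W/\dim W)\ch C_i$ is stable and does not contain $C_W$, so it meets
$C_i$ in $0$. Thus $y$ is a linear combination of the $b_i$, which are
clearly independent. Finally, $K\otimes W\otimes K$ is a comodule over the
cosemisimple coalgebra $KC_iK=C_i$. Its character lies in $B$, so it is a
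nonzero multiple of $b_i$.
\end{proof}

We call the $C_i$ the \emph{double cosets} of $K$, and put
$$a_i=\ep(b_i)=\dim C_i/d.$$
Since $C_i$ is a Hopf module, $a_i$ is a positive integer. Notice that
$b_0=e$.

A priori $b_i^j$ has denominator $d^j$. The following lemma shows that the
denominator is at most $d$.

\begin{lem}\label{lm:key}
Let $C$ be a stable subcoalgebra and $b=d^{-1}\ch C$. For $j\ge1$,
$$b^j=d^{-1}\ch(C\otimes_KC\otimes_K\cdots\otimes_KC)\qquad
(j\text{ factors}).$$
\end{lem}
\begin{proof}
Let $\mathcal M$ be the category of right Hopf modules which are
$C$-comodules. We claim that it is semisimple. Let $X'\subset X$ in
$\mathcal M$. As $C$ is cosemisimple, there is a colinear projection
$f:X\to X'$. The map $\tilde f(y)=f(y\com e1)\Ss(\com e2)$ is again a
projection onto $X'$. It is $K$-linear, because
$k\com e1\otimes\Ss(\com e2)=\com e1\otimes\Ss(\com e2)k$. It is colinear,
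because the coaction sends $\tilde f(y)$ to
$$f(\com y0\com e1)\Ss(\com e4)\otimes\com y1\com e2\Ss(\com e3)
=\tilde f(\com y0)\otimes\com y1.$$
This proves the claim.

Both $C$ and $C\otimes K$ lie in $\mathcal M$; the latter has the tensor
product coaction, and $K$ acts on its second factor. Let $X\in\mathcal M$.
Since $C\simeq\bigoplus_WW^{\oplus\dim W}$ as a comodule,
$$\dim\Hom_{\mathcal M}(C\otimes K,X)=\dim\Hom^H(C,X)=\dim X.$$
Next, $f\mapsto\ep f$ is a bijection
$\Hom_{\mathcal M}(X,C)\to\Hom_K(X,\kk)$. Its inverse sends $u$ to the map
$y\mapsto u(\com y0)\com y1$. As $X$ is free over $K$, we get
$$\dim\Hom_{\mathcal M}(X,C)=\dim X/d.$$
Taking $X$ simple and comparing multiplicities, we conclude that
$C\otimes K\simeq C^{\oplus d}$ in $\mathcal M$.

Let now $M$ be a left Hopf module. Then
$$C\otimes M\simeq(C\otimes K)\otimes_KM\simeq(C\otimes_KM)^{\oplus d}$$
as comodules, so that $b\ch M=\ch(C\otimes_KM)$. Since $KC\subset C$, the
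comodule $C\otimes_KM$ is again a left Hopf module. The lemma follows by
induction, starting with $M=C$.
\end{proof}

\begin{rem}\label{rm:q8}
In \cite{zly} the integrality comes from elements of the form $(\ch Y)e$,
with $Y$ a comodule. In general $b_i$ is not of this form. Let $H$ be the
algebra of functions on the quaternion group, and let $K$ be spanned by its
four group-likes. Then $b_1=\frac12\ch W$, where $\dim W=2$. Here
$\ep(b_1)=1$, whereas any nonzero $(\ch Y)e$ with support $C_1$ has counit
$\ge2$.
\end{rem}

\begin{prop}\label{pr:bound}
Suppose that $\dim H=pd$ with $p$ prime, and that $s\ge1$. Let
$N=\min\{a_1,\ldots,a_s\}$. Then $p\le(s+1)N$.
\end{prop}
\begin{proof}
Choose $l\ge1$ with $a_l=N$, and put $b=b_l$. The space $eH$ has dimension
$p$, since $H$ is a free left $K$-module of rank $p$ and $eK=\kk e$. As
$b=ebe$, the operator $L_b$ preserves $eH$ and annihilates $(1-e)H$. Let
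$T$ be its restriction to $eH$. By \ref{lm:key} and \ref{lm:div},
\begin{equation}\label{eq:power}
\Tr(T^j)\in d^{-1}(\dim H)\ZZ=p\ZZ\qquad\text{for all }j\ge1.
\end{equation}
By \ref{lm:key} again, the ring $\ZZ[b]$ lies in the finitely generated group
$d^{-1}A_\ZZ$. So $b$ is integral over $\ZZ$, and the eigenvalues of $T$ are
algebraic integers.

Let $F(t)=t^p+c_1t^{p-1}+\cdots+c_p$ be the characteristic polynomial of $T$.
Newton's identities, with $c_0=1$, read
$$jc_j=-\sum_{i=1}^jc_{j-i}\Tr(T^i).$$
They show that the $c_j$ are rational, hence integers. By \eqref{eq:power}
they also show that $p\mid c_j$ for $0<j<p$. A nonzero left integral
$\Lambda$ of $H$ lies in $eH$ and satisfies $b\Lambda=N\Lambda$. Thus
$F(N)=0$, and
$$F(t)\equiv t^p-N^p\equiv(t-N)^p\pmod p.$$

The subspace $B\subset eH$ is preserved by $T$. Write
$bb_i=\sum_jm_{ji}b_j$. Since $d^2bb_i$ is the character of a comodule, the
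$m_{ji}$ are non-negative rational numbers. The characteristic polynomial of
$(m_{ji})$ is a monic rational divisor of $F$. It therefore lies in $\ZZ[t]$,
and it is congruent to $(t-N)^{s+1}$ modulo $p$. Hence $\tau=\sum_im_{ii}$ is
an integer, and
$$\tau\equiv(s+1)N\pmod p.$$
We have $m_{00}=0$, because $bb_0=b_l$. Applying $\ep$ to $bb_i$ gives
$Na_i\ge m_{ii}a_i$. So $0\le\tau\le sN$. It follows that $(s+1)N-\tau$ is a
positive multiple of $p$, which proves the assertion.
\end{proof}

\begin{thm}\label{th:corad}
If $\dim H=pd$ with $p$ prime, then $H$ is semisimple or $H_0=K$.
\end{thm}
\begin{proof}
For a simple comodule $W$, let $I(W)$ be its injective hull. Then
$H\simeq\bigoplus_WI(W)^{\oplus\dim W}$. The algebra $H^*$ is Frobenius, so
injective and projective comodules coincide. Moreover the head of $I(W)$ is a
twist of $W$ by an algebra automorphism of $H^*$. In particular
$\dim I(W)\ge2\dim W$ if $W$ is not injective.

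A tensor product with an injective factor is injective. By \ref{pr:cosets},
if one simple $C_i$-comodule is injective, then all of them are.

Suppose that for some $i\ge1$ the simple $C_i$-comodules are not injective.
With $N$ as in \ref{pr:bound} we get
$$pd=\sum_W\dim W\,\dim I(W)\ge\dim H_0+\dim C_i\ge d\bigl(1+(s+1)N\bigr).$$
This contradicts \ref{pr:bound}. Hence every simple comodule which is not a
$K$-comodule is injective.

Consider the comodules all of whose composition factors are $K$-comodules.
This class is closed under tensor products and duals, so its coefficients
span a Hopf subalgebra $K'\supset K$, whose coradical is $K$. Since $p$ is
prime, $K'=H$ or $K'=K$. In the first case $H_0=K$.

Suppose that $K'=K$, and let $U$ be a simple $K$-comodule. An injective simple
composition factor of $I(U)$ is also projective, hence a direct summand of
$I(U)$, hence isomorphic to $U$. So all composition factors of $I(U)$ are
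$K$-comodules. Then $I(U)$ is a comodule over $K'=K$, and thus $I(U)=U$. All
simple comodules are now injective, and $H$ is semisimple.
\end{proof}

\section{On Nichols algebras of prime dimension}\label{se:nichols}
Let $R=\bigoplus_{j=0}^nR^j$ be a graded Hopf algebra in $\ydk$, with
$R^0=\kk$ and $R^n\ne0$. Let $V=R^1$, and let $P_R(t)=\sum_j\dim R^j\,t^j$ be
the Hilbert polynomial. In this section $H=R\#K$, graded by $H^j=R^jK$. We
recall that $k\cdot r=\com k1r\,\Ss(\com k2)$ for $k\in K$, $r\in R$, and that
for $v\in V$
$$\Delta(v)=v\otimes1+\com v{-1}\otimes\com v0,\qquad
\Ss(v)=-\Ss(\com v{-1})\com v0.$$

For $r\in R^n$ the element $er$ is a left integral of $H$. As the space of
left integrals is one-dimensional, $\dim R^n=1$.

\begin{prop}\label{pr:roots}
If $V$ generates $R$, then all the zeros of $P_R$ are roots of unity.
\end{prop}
\begin{proof}
Let $t\in\kk^\times$ not be a root of unity. Let $\varphi$ be the Hopf
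automorphism of $H$ which acts by $t^j$ on $H^j$. Then
$\Tr\varphi=d\,P_R(t)$, and we must show that this trace is not zero.

The formula
$$a\triangleleft h=\Ss(\com h2)\,a\,\varphi(\com h1)$$
defines a right action of $H$ on itself. Since $\Ss^2=\id$ on $K$, we have
$1\triangleleft k=\ep(k)1$ for $k\in K$. For the same reason, if $a\in R$ and
$v\in V$, then
\begin{equation}\label{eq:act}
a\triangleleft v=t\,av-\Ss(\com v{-1})\com v0\,a\,\com v{-2}
=t\,av-\Ss(\com v{-1})\cdot(\com v0a).
\end{equation}
Define $\beta_j$ on $V^{\otimes j}=V^{\otimes(j-1)}\otimes V$ by
$\beta_j(a\otimes v)=\Ss(\com v{-1})\cdot(\com v0\otimes a)$. Equivalently,
$$\beta_j=(\theta_V^{-1}\otimes\id)\circ c_{V,V^{\otimes(j-1)}}^{-1}.$$
The $j$-th power of $c_{V,V^{\otimes(j-1)}}$ is the full twist braid. By the
naturality of the braiding,
$\beta_j^{\,j}=\theta_{V^{\otimes j}}^{-1}$. So $\beta_j$ has finite order,
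and $t-\beta_j$ is invertible. The operators
$$M_0=\id,\qquad M_j=(t-\beta_j)(M_{j-1}\otimes\id)$$
on $V^{\otimes j}$ are then invertible. By \eqref{eq:act} and induction, the
surjection $V^{\otimes j}\to R^j$ intertwines $M_j$ with the map
$r\mapsto1\triangleleft r$. Hence this map is a bijection of $R^j$.

Let $0\ne\omega\in R^n$. Then $1\triangleleft\omega=\kappa\,\omega$ with
$\kappa\ne0$. Take $\Lambda=e\omega$ and the corresponding $\lambda$ in
\eqref{eq:trace}. We get
$$\Tr\varphi=\lambda(1\triangleleft e\omega)=\kappa\,\lambda(\omega).$$
It remains to see that $\lambda(\omega)\ne0$. The functional
$\nu(k)=\lambda(\omega k)$ on $K$ is nonzero, since
$\Lambda\in H^n=\omega K$. Take the component of degree $0$ in the identity
$\lambda(\com h1)\com h2=\lambda(h)1$, for $h=\omega k$. It reads
$\nu(\com k1)\com k2=\nu(k)1$. So $\nu$ is a nonzero integral on the
cosemisimple Hopf algebra $K$, and $\lambda(\omega)=\nu(1)\ne0$.
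\end{proof}

\begin{thm}\label{th:line}
Suppose that $\dim R=p$ is prime and $V\ne0$. Then $V=\kk v$ is given by a
Yetter--Drinfeld pair $(g,\chi)$ with $\chi(g)$ of order $p$, and
$R=\kk[v]/(v^p)$.
\end{thm}
\begin{proof}
The subalgebra of $H$ generated by $K$ and $V$ is a Hopf subalgebra strictly
containing $K$. It is all of $H$, because $p$ is prime. So $V$ generates $R$,
and $R^j\ne0$ for $0\le j\le n$. In particular $n\le p-1$.

The polynomial $P_R$ is monic, so by \ref{pr:roots} it is a product of
cyclotomic polynomials $\Phi_m$. Here $m>1$, since $P_R(1)=p$. Now $\Phi_m(1)$
is $\ell$ if $m$ is a power of a prime $\ell$, and it is $1$ otherwise. Hence
some $\Phi_{p^a}$ divides $P_R$, and $n\ge p-1$. Therefore $n=p-1$ and
$\dim R^j=1$ for $0\le j\le n$.

Thus $V=\kk v$ is given by a pair $(g,\chi)$, and $R=\kk[v]/(v^p)$. Let
$q=\chi(g)$. The coefficient of $v^{p-1}\otimes v$ in the coproduct of $v^p=0$
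is $1+q+\cdots+q^{p-1}$. It must vanish, so $q$ has order $p$.
\end{proof}

\section{Classification of Hopf algebras of prime index}
We need one observation on the adjoint action of $K$ on itself.

\begin{lem}\label{lm:ad}
Let $1\ne\gamma\in G(K)$ and $\psi\in G(K^*)$. If
$k\cdot(1-\gamma)=\psi(k)(1-\gamma)$ for all $k\in K$, then $\psi=\ep$.
\end{lem}
\begin{proof}
Let $\rho$ be the character of the regular $K$-module. Since $\Ss^2=\id$, we
have $\rho(k\cdot a)=\rho(\Ss(\com k2)\com k1a)=\ep(k)\rho(a)$. Since $K$ is
free over $\kk\langle\gamma\rangle$, we have $\rho(1-\gamma)=d\ne0$. Apply
$\rho$ to the hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Suppose that $H$ is not semisimple. By \ref{th:corad}, $H_0=K$. The graded
Hopf algebra of the coradical filtration is then a bosonization $R\#K$, with
$\dim R=p$ and $R^1\ne0$ (see \cite{as2}). By \ref{th:line},
$R=\kk[v]/(v^p)$ for a pair $(g,\chi)$ such that $q=\chi(g)$ has order $p$.

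We lift $v$. Let $y\in H_1$ be a representative of $v$. Then
$$\Delta(y)\in y\otimes1+g\otimes y+K\otimes K,\qquad
k\cdot y\in\chi(k)y+K.$$
Let $M=(K+\kk y)\cap\ker\ep$. It is stable under the adjoint action of $K$,
and $\delta(m)=\Delta(m)-m\otimes1$ maps $M$ to $K\otimes M$. The
coassociativity of $\Delta$ shows that $\delta$ is a coaction. Its
multiplicativity shows that
$$\delta(k\cdot m)=\com k1\com m{-1}\Ss(\com k3)\otimes\com k2\cdot\com m0.$$
So $M\in\ydk$, and $M/(K\cap\ker\ep)\simeq\kk v$. The category is semisimple,
so there is $x\in M$ representing $v$ with $\delta(x)=g\otimes x$ and
$k\cdot x=\chi(k)x$. These are the first two relations of the theorem. The
decomposition $H=\bigoplus_{i<p}x^iK$ follows from the same decomposition of
$R\#K$.Since $gx=qxg$, the quantum binomial formula gives
$\Delta(x^p)=x^p\otimes1+g^p\otimes x^p$. So $x^p\in H_1$, and its class in
$H_1/H_0$ is an element of $\kk v$ of degree $g^p$. Now $g^p\ne g$, because
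$\chi(g^p)=1\ne\chi(g)$. Hence $x^p\in K$. As $K$ is cosemisimple,
$x^p=\mu(1-g^p)$ for a scalar $\mu$. If $x^p=0$ we take $\mu=0$. Otherwise
$g^p\ne1$, and we may rescale $x$ so that $\mu=1$. In this case
$k\cdot x^p=\chi^p(k)x^p$ and \ref{lm:ad} give $\chi^p=\ep$.
\end{proof}

\begin{cor}\label{co:index}
Let $i>1$ be an integer. Every Hopf algebra $H$ with $\dim H=i\,|G(H)|$ is
semisimple or pointed if and only if $i$ is prime.
\end{cor}
\begin{proof}
If $i$ is prime, apply \ref{th:main} to $K=\kk G(H)$. Otherwise let $p<i$ be
a prime divisor of $i$, and $q$ a root of unity of order $p$. Consider the
pointed Hopf algebra $L$ of dimension $pi$ (see \cite{as2}) generated by a
group-like $g$ of order $i$ and an element $x$ with
$$\Delta(x)=x\otimes1+g\otimes x,\qquad gx=qxg,\qquad x^p=1-g^p.$$
In a one-dimensional module $x=0$ and $g^p=1$, so there are exactly $p$ such
modules. The central element $g^p\neq1$ has finite order, so it acts
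nontrivially on some simple module. This module has dimension $>1$. Thus
$H=L^*$ has $\dim H=i\,|G(H)|$, and it is neither pointed nor semisimple.
\end{proof}

\begin{cor}\label{co:braided}
Let $R$ be any Hopf algebra in $\ydk$ of prime dimension $p$. Then $R$ is a
semisimple algebra, or $R$ is the Nichols algebra $\kk[x]/(x^p)$ of a
Yetter--Drinfeld pair with $\chi(g)$ of order $p$.
\end{cor}
\begin{proof}
Let $H=R\#K$, with projection $\pi:H\to K$. If $H$ is semisimple, then so is
$R$, since $H$ is free over $R$ and has $R$ as a bimodule direct summand.
Otherwise take $x$ as in \ref{th:main}. The skew-primitive element $\pi(x)$ is
a multiple of $1-g$, and $k\cdot\pi(x)=\chi(k)\pi(x)$. As $\chi\ne\ep$, Lemma
\ref{lm:ad} gives $\pi(x)=0$. So $x\in R$, and
$x^p=\mu(1-g^p)=\pi(x^p)=0$. The elements $1,x,\ldots,x^{p-1}$ are independent,
so they are a basis of $R$.
\end{proof}

\begin{rem}\label{rm:pq}
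In the second case of \ref{th:main}, $p$ divides the order of $g$, and so
$p^2\mid\dim H$. Let $H$ be non-semisimple of odd dimension $pq$, where we allow
$p=q$. Then $\Tr\Ss^2=0$ by \eqref{eq:trace}, which excludes $\Ss^4=\id$. By
Radford's formula (recalled below), $H$ or $H^*$ has a nontrivial group-like.
It generates a Hopf subalgebra of prime index. Hence $p=q$ and $H$ is a Taft
algebra. This recovers the main results of \cite{ng1,zly} in odd dimension.
\end{rem}

\section{Hopf algebras of dimension $pqr$}
Let $\gamma\in G(H)$ and $\alpha\in G(H^*)$ be the distinguished group-likes.
Recall that $\alpha=\ep$ iff $H$ is unimodular. By Radford's formula
\cite{r0}, $\Ss^4$ is the product of the commuting automorphisms of $H$ given
by conjugation with $\gamma$ and with $\alpha$. Its order therefore divides the
least common multiple of the orders of $\gamma$ and $\alpha$.

We need two auxiliary lemmas. The first uses the rotation operator which
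defines the higher Frobenius--Schur indicators \cite{ksz}. The second is a
trace argument of the kind used in \cite{ng1}.

\begin{lem}\label{lm:odd}
If $n=\dim H$ is odd, then $\Ss^2$ has odd order.
\end{lem}
\begin{proof}
The order of $\Ss^4$ is odd. Suppose that $\Ss^2$ has order $2m$ with $m$ odd.
Let $J=\Ss^{2m}$ and $u=\Tr J$, an odd integer. Let $k=2^j$, and let $I_k$ be
the space of invariants of the $H$-module $H^{\otimes k}$.

Write an element of $I_k$ as $x\otimes y\in H\otimes H^{\otimes(k-1)}$,
omitting the sum. Then $x\otimes hy=\Ss(h)x\otimes y$ for all $h\in H$. It
follows that $E(x\otimes y)=y\otimes\Ss^{-2}(x)$ is again invariant. The
operator $E$ on $I_k$ satisfies $E^{km}=J^{\otimes k}$. The map
$y\mapsto\com\Lambda1\otimes\com\Lambda2y$ is a bijection
$H^{\otimes(k-1)}\to I_k$, and $J\Lambda=\pm\Lambda$. So the $(-1)$-eigenspace
of $E^{km}$ has dimension $\frac12(n^{k-1}\mp u^{k-1})$, with a sign
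independent of $k$.

On this eigenspace the eigenvalues of $E$ are roots of unity of order
divisible by $2^{j+1}$. Now $H$ and $E$ are defined over a finitely generated
field, which does not depend on $j$. The degree of such a root of unity over
this field is divisible by $2^{j-c}$, for a constant $c\ge0$ and all $j\ge c$.
Hence $n^{k-1}\equiv\pm u^{k-1}\pmod{2^{j-c}}$. As
$n^k\equiv u^k\equiv1\pmod{2^j}$, we get $u\equiv\pm n\pmod{2^{j-c}}$ for all
large $j$. So $u=\pm n$ and $J=\pm\id$. Since $J(1)=1$, this gives $J=\id$, a
contradiction.
\end{proof}

\begin{lem}\label{lm:square}
If $\Ss^2$ has prime order $p$ and $H$ has a group-like $g$ of order $p$, then
$p^2\mid\dim H$.
\end{lem}
\begin{proof}
Let $r$ be the right multiplication by $g$. It commutes with $\Ss^2$, so
$(\ZZ/p)^2$ acts on $H$. As $H$ is not semisimple, $\ep(\Lambda)=0$. Then
\eqref{eq:trace} gives $\Tr(r^b\Ss^2)=\ep(\Lambda)\lambda(g^b)=0$ for all $b$.
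By Galois conjugation, $\Tr(r^b\Ss^{2a})=0$ whenever $p\nmid a$. Also
$\Tr(r^b)=0$ if $p\nmid b$, by freeness. So $H$ is a free module over
$(\ZZ/p)^2$.
\end{proof}

\begin{thm}\label{th:pqr}
Let $\dim H=pqr$, a product of three distinct odd primes. Then either
\begin{itemize}
\item $H$ is semisimple, or
\item $G(H)=\langle\gamma\rangle$ and $G(H^*)=\langle\alpha\rangle$ have two
different prime orders.
\end{itemize}
In particular, $H$ is semisimple if it is unimodular, if $H^*$ is unimodular,
or if $H\simeq H^*$.
\end{thm}
\begin{proof}
Suppose that $H$ is not semisimple. By \ref{th:main} and \ref{rm:pq}, neither
$H$ nor $H^*$ has a semisimple Hopf subalgebra of prime index. So each of
$G(H)$ and $G(H^*)$ is trivial or of prime order.

Assume that the orders of $\gamma$ and $\alpha$ both divide the same prime, say
$p$. Then $\Ss^{4p}=\id$, and $\Ss^{2p}=\id$ by \ref{lm:odd}. As
$\Ss^2\ne\id$, its order is $p$. Hence $\Ss^4\ne\id$, and $\gamma$ or $\alpha$
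has order $p$. Lemma \ref{lm:square}, applied to $H$ or to $H^*$, gives
$p^2\mid pqr$, which is absurd. So $\gamma$ and $\alpha$ have different prime
orders.
\end{proof}

We do not know whether a non-semisimple Hopf algebra as in the second case
exists.

\end{document}
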